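\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\UMD}{\operatorname{UMD}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title[Optimal multiplier theorems in Banach function spaces]{The optimal Coifman--Rubio de Francia--Semmes theorem in Banach function spaces with UMD concavifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
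Let $X$ and $Y$ be Banach function spaces such that $X^q$ and $(Y^*)^{r'}$ are UMD, where $1<q\le 2\le r<\infty$, and let $q<p<r$. We show that symbols of bounded $s$-variation on dyadic intervals, measured with respect to an $\mc R$-bounded set, are Fourier multipliers from $L^p(\RR;X)$ to $L^p(\RR;Y)$ whenever $1/s\ge 1/q-1/r$. Muckenhoupt weights are allowed. This removes both the $\ell^2(\ell^{q'})$-boundedness hypothesis and the restriction $s<q$ from a theorem of Amenta, Lorist, and Veraar. For Lebesgue spaces we obtain a necessary and sufficient condition on $s$. We also show that the range cannot be enlarged even for scalar symbols and spaces of every type below $2$ and every cotype above $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta=\{\pm[2^k,2^{k+1}):k\in\ZZ\}$. Coifman, Rubio de Francia, and Semmes \cite{CRS} proved that a bounded function $m\colon\RR\to\CC$ whose $s$-variations on the intervals of $\Delta$ are uniformly bounded is a Fourier multiplier on $L^p(\RR)$ if $\frac1s>|\frac1p-\frac12|$. The case $s=1$ is the Marcinkiewicz theorem. The passage to $s>1$ rests on Rubio de Francia's square function estimate for arbitrary intervals \cite{RdF85}.

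Now let $m$ take values in the space $\mc L_b(X,Y)$ of bounded operators between two Banach spaces. If the multiplier operator $T_m$ is bounded, then the values of $m$ at its Lebesgue points form an $\mc R$-bounded set \cite{CP}. It is therefore natural to fix an absolutely convex $\mc R$-bounded set $\mc T$ and to measure the variation of $m$ in the Minkowski norm of $\mc T$. This gives the class $V^s(\Delta;\mc T)$. For $s=1$ its members are multipliers between any two UMD spaces \cite{Bou86,SW}. Hyt\"onen and Potapov \cite{HP} treated $s>1$ for spaces in which Rubio de Francia's estimate holds.

For Banach function spaces, Amenta, Lorist, and Veraar \cite[Theorem 1.1]{ALV2} proved the following. Let $q\in(1,2]$ and suppose that $Y$ and the $q$-concavification $X^q$ are UMD. If $p>q$, $w\in A_{p/q}$, and $s<q$, then every $m\in V^s(\Delta;\mc T)$ is a multiplier from $L^p(w;X)$ to $L^p(w;Y)$, provided that $\mc T$ is \emph{$\ell^2(\ell^{q'})$-bounded}. The last condition means that arrays of operators from $\mc T$ act uniformly boundedly from $X(\ell^2(\ell^{q'}))$ to $Y(\ell^2(\ell^{q'}))$. When $q<2$ it is stronger than $\mc R$-boundedness, and it may fail for a single operator.

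Our first result shows that $\mc R$-boundedness is enough, and gives the optimal range of $s$. We write $w\in\alpha_{p,r}$ if $w^{1-p'}\in A_{p'/r'}$.

\begin{thm}\label{thm:main}
Let $1<q\le2\le r<\infty$, $p\in(q,r)$, and $w\in A_{p/q}\cap\alpha_{p,r}$. Let $X$ and $Y$ be Banach function spaces such that $X^q$ and $(Y^*)^{r'}$ are $\UMD$. Let $\mc T\subset\mc L_b(X,Y)$ be absolutely convex and $\mc R$-bounded. If $m\in V^s(\Delta;\mc T)$ with
\begin{equation}\label{eq:range}
\frac1s\ge\frac1q-\frac1r,
\end{equation}
then $T_m$ is bounded from $L^p(w;X)$ to $L^p(w;Y)$.
\end{thm}

If $Y$ is UMD and $w\in A_p$, the hypotheses involving $r$ hold for all large $r$. Thus Theorem \ref{thm:main} contains \cite[Theorem 1.1]{ALV2}, together with both of its missing endpoints.

\begin{cor}\label{cor:main}
Let $q\in(1,2]$, $p\in[q,\infty)$, and $w\in A_{p/q}$, and let $X$ and $Y$ be Banach function spaces such that $X^q$ and $Y$ are $\UMD$. Then there is an $s>q$ such that $T_m\colon L^p(w;X)\to L^p(w;Y)$ is bounded for every absolutely convex $\mc R$-bounded set $\mc T$ and every $m\in V^s(\Delta;\mc T)$.
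\end{cor}

Larger values of $s$ were reached in \cite{HP} and \cite[Section 5.3]{ALV2} by interpolation with a Hilbert space, which requires $\mc T$ to act on both endpoint spaces. No such assumption is made here. More recently, Deng, Lorist, and Veraar \cite{DLV} proved a multiplier theorem for intermediate UMD spaces in which the variation is measured in the operator norm. It requires $s<2$ and, unless $X$ has cotype $2$ and $Y$ has type $2$, decay of the variations at zero and infinity. Their theorem and ours do not contain one another.

For Lebesgue spaces we obtain a complete answer, including the endpoint.

\begin{thm}\label{thm:Lebesgue}
Let $a,b,p\in(1,\infty)$ and $s\in[1,\infty)$, and let $X=L^a$ and $Y=L^b$ be infinite-dimensional. The following are equivalent.
\begin{enumerate}[(i)]
\item $T_m\colon L^p(\RR;X)\to L^p(\RR;Y)$ is bounded for every absolutely convex $\mc R$-bounded set $\mc T$ and every $m\in V^s(\Delta;\mc T)$.
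\item $\frac1s>\max\{\frac1p,\frac1a,\frac12\}-\min\{\frac1p,\frac1b,\frac12\}$.
\end{enumerate}
\end{thm}

For $a=b$ this is the range of \cite[Theorem 1.2]{ALV2}, which assumes weighted estimates for the symbol for all Muckenhoupt weights.

Condition (ii) involves only the type of $X$ and the cotype of $Y$, and in that form it is necessary for all infinite-dimensional UMD spaces (Proposition \ref{prop:nec}). One would like it to be sufficient for all UMD Banach function spaces, so that concavifications could be dropped from the theory. Our last result shows that this fails as badly as Theorem \ref{thm:main} permits.

\begin{thm}\label{thm:counter}
Let $1<q<2<r<\infty$ and $0<\frac1s<\frac1q-\frac1r$. There are a Banach function space $X$ over a countable set and a scalar function $m\in V^s(\Delta;\CC)$ such that
\begin{enumerate}[(i)]
\item $X^q$ and $(X^*)^{r'}$ are $\UMD$;
\item $X$ is $a$-convex and $b$-concave, and so has type $a$ and cotype $b$, whenever $1\le a<2<b$;
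\item $T_m$ is unbounded on $L^p(\RR;X)$ for every $p\in(1,\infty)$.
\end{enumerate}
\end{thm}

Every $s>1$ is covered by a suitable choice of $q$ and $r$. A small modification gives, for every $s>1$, a $2$-convex UMD counterexample (Remark \ref{rmk:2convex}). Hence the hypothesis that $X^q$ is UMD, in Corollary \ref{cor:main} or in \cite[Theorem 1.1]{ALV2}, cannot be weakened to $q$-convexity and UMD of $X$ for any $q\in(1,2]$. We do not determine the critical $s$ for each individual pair of spaces: in general it lies between the bounds of Theorem \ref{thm:main} and Proposition \ref{prop:nec}.

The proof of Theorem \ref{thm:main} is short. As in \cite{CRS} we expand $m$ in step functions, but we keep track of the number of steps rather than the $\ell^q$-norm of the values. H\"older's inequality can then be applied to the square functions of \cite{ALV1} before the operators act, and this can be done in both $X$ and $Y^*$. Most of the paper is devoted to Theorem \ref{thm:counter}. There we build spaces which are almost Hilbertian in terms of convexity, but whose norms behave like strongly weighted $L^2$-norms on certain test functions.

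\subsection*{Overview}
\begin{itemize}
\item Section \ref{sec:prel} collects facts on weights, UMD spaces, products, and $s$-variation.
\item Section \ref{sec:tree} constructs the building blocks for Theorem \ref{thm:counter}. It is used only in Section \ref{subs:counter}.
\item Section \ref{sec:mult} contains the proofs of the results stated above.
\end{itemize}

\subsection*{Notation}
All spaces are complex. We write $e(y)=e^{2\pi iy}$ and $\hat f(\xi)=\int f(x)e(-x\xi)\dd x$. We set $T_mf=(m\hat f)^\vee$, and $S_I=T_{\ind_I}$ for an interval $I$. Rademacher sequences are denoted by $(\eps_i)$. The $\mc R$-bound $[\mc T]_{\mc R}$ is the least $C$ such that $\EE\|\sum\eps_iT_ix_i\|^2\le C^2\EE\|\sum\eps_ix_i\|^2$ for all finite sequences $T_i\in\mc T$ and $x_i\in X$. We use the Kahane--Khintchine inequalities without comment.

\section{Preliminaries}\label{sec:prel}

\subsection{Muckenhoupt weights and the UMD property}\label{subs:UMD}
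The classes $A_p$ increase with $p$. If $p>1$ and $w\in A_p$, then $w^{1-p'}\in A_{p'}$, and $w\in A_{p-\eps}$ for some $\eps>0$ \cite[Chapter 9]{Gra}. In particular $\alpha_{p,\infty}=A_p$.

For a Banach function space $X$ and $a>0$, the space $X^a$ is defined by $\|x\|_{X^a}=\||x|^{1/a}\|_X^a$. We say that $X^a$ is UMD if it is a UMD Banach space under an equivalent lattice norm. In that case there is an $\eps>0$ such that $X^b$ is UMD for all $0<b<a+\eps$ \cite[Theorem 4]{RdF86}. For general facts on UMD spaces, type, and cotype we refer to \cite{HNVW1,HNVW2}.

Let $X$ be a UMD Banach space, $p\in(1,\infty)$, and $w\in A_p$. The Hilbert transform is bounded on $L^p(w;X)$, so by the contraction principle the projections $S_I$ form an $\mc R$-bounded family on this space. Moreover, by \cite[Theorem 3.4]{FHL},
\begin{equation}\label{eq:LP}
\EE\Big\|\sum_{J\in\Delta}\eps_JS_Jf\Big\|_{L^p(w;X)}\lesssim\|f\|_{L^p(w;X)}.
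\end{equation}
We also need the following estimate from \cite[Theorem 6.5]{ALV1}, restated as \cite[Theorem 5.2]{ALV2}. See \cite{Krol,PSX} for earlier versions.

\begin{thm}\label{thm:LPR}
Let $q\in(1,2]$, $p\in(q,\infty)$, and $w\in A_{p/q}$, and let $X$ be a Banach function space such that $X^q$ is $\UMD$. Uniformly over all families $\mc I$ of disjoint intervals,
\[
\Big\|\Big(\sum_{J\in\Delta}\Big(\sum_{I\in\mc I,\,I\subset J}|S_If|^{q'}\Big)^{2/q'}\Big)^{1/2}\Big\|_{L^p(w;X)}\lesssim\|f\|_{L^p(w;X)}.
\]
\end{thm}

\subsection{Products and the maximal operator}
In this subsection all function spaces are over a finite set $\Omega$ with a measure $\mu$, and duality is taken with respect to $\mu$. The product $F\cdot G$ is defined by $\|x\|_{F\cdot G}=\inf\{\|f\|_F\|g\|_G:|x|\le |fg|\}$. Clearly $(F\cdot G)^a=F^a\cdot G^a$. If $F$ and $G$ are Banach function spaces and $\theta\in(0,1)$, then so is the Calder\'on product $F^\theta\cdot G^{1-\theta}$. By Lozanovskii's theorem \cite{Loz}, its dual is $(F^*)^\theta\cdot(G^*)^{1-\theta}$ with equal norms.

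Let $\DD=\{-1,1\}^d$ with the uniform probability. Let $\EE_k$, $0\le k\le d$, be the conditional expectation given the first $k$ coordinates. For $f\colon\DD\times\Omega\to\CC$ put $Mf=\max_k\EE_k|f|$. We denote by $\mathfrak m_P(F)$ the supremum over $d$ of the norm of $M$ on $L^P(\DD;F)$. The next lemma is an instance of Rubio de Francia's iteration argument (cf.\ \cite{RdF86}).

\begin{lem}\label{lem:product}
Let $\theta\in(0,1)$ and $P_0,P_1\in[2,\infty)$, and suppose that $\mathfrak m_{P_0}(F)$ and $\mathfrak m_{P_1}(G)$ are at most $C_0$. Then the $\UMD$ constant of $Z=F^\theta\cdot(G^*)^{1-\theta}$ is bounded in terms of $\theta$ and $C_0$.
\end{lem}

\begin{proof}
Put $\frac1p=\frac\theta{P_0}+\frac{1-\theta}{P_1'}\in[\frac{1-\theta}2,1-\frac\theta2]$. By \cite[Section 4.2]{HNVW1} it suffices to bound the martingale transforms $T=\sum_k\pm(\EE_k-\EE_{k-1})$ on $L^p(\DD;Z)$. Take unit vectors $f\in L^p(\DD;Z)$ and $g\in L^{p'}(\DD;Z^*)$. Factorising at each point of $\DD$, we get $|f|\le f_0^\theta f_1^{1-\theta}$ and $|g|\le g_0^\theta g_1^{1-\theta}$ with strictly positive functions
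\[
f_0\in L^{P_0}(F),\quad f_1\in L^{P_1'}(G^*),\quad g_0\in L^{P_0'}(F^*),\quad g_1\in L^{P_1}(G)
\]
of norm at most $2$. Let $u=\sum_{k\ge0}(2C_0)^{-k}M^kf_0$ and $v=\sum_{k\ge0}(2C_0)^{-k}M^kg_1$. These have norm at most $4$, and $Mu\le2C_0u$ and $Mv\le2C_0v$.

Let $b=1/(1-\theta)$ and $w=vu^{1-b}$. Each $w(\cdot,\omega)$ is a dyadic $A_b$ weight with characteristic at most $(2C_0)^b$. Hence $T$ is bounded on $L^b(\DD\times\Omega,w)$, with a bound depending only on $b$ and $C_0$ (see e.g.\ \cite{Lac}). Since $|f|^bw\le f_1v$ and $|g|^{b'}w^{1-b'}\le g_0u$, and both majorants have integral at most $8$, H\"older's inequality bounds $\langle Tf,g\rangle$.
\end{proof}

\subsection{Functions of bounded $s$-variation}
Let $\mc T\subset\mc L_b(X,Y)$ be bounded and absolutely convex, and let $\|\cdot\|_{\mc T}$ be the Minkowski norm on its span. For $s\in[1,\infty)$, the class $V^s(\Delta;\mc T)$ consists of the functions $m\colon\RR\to\operatorname{span}\mc T$ for which
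\[
\|m\|_{V^s(\Delta;\mc T)}=\sup_{J\in\Delta}\Big[\sup_{\xi\in J}\|m(\xi)\|_{\mc T}+\sup_{\substack{\xi_0<\dots<\xi_N\\ \xi_i\in J}}\Big(\sum_{i=1}^N\|m(\xi_i)-m(\xi_{i-1})\|_{\mc T}^s\Big)^{1/s}\Big]
\]
is finite. The scalar class $V^s(\Delta;\CC)$ is defined using the absolute value. We call $m$ an \emph{$N$-step function} if each $J\in\Delta$ can be partitioned into at most $N$ intervals, possibly points, on which $m$ is constant. The following is the construction behind \cite[Lemme 2]{CRS}.

\begin{lem}\label{lem:step}
If $\|m\|_{V^s(\Delta;\mc T)}\le1$, then $m=\sum_{k\ge0}m_k$ uniformly on $\RR\setminus\{0\}$, where $m_k$ is a $2^{k+1}$-step function with $\|m_k(\xi)\|_{\mc T}\le2\cdot2^{-k/s}$.
\end{lem}

\begin{proof}
Fix $J\in\Delta$, and let $v(\xi)\in[0,1]$ be the $s$-th power of the $s$-variation of $m$ on $J\cap(-\infty,\xi]$. Then $\|m(\xi)-m(\xi')\|_{\mc T}^s\le v(\xi)-v(\xi')$ for $\xi'<\xi$ in $J$. The sets $v^{-1}([l2^{-k},(l+1)2^{-k}))$, $0\le l\le2^k$, partition $J$ into intervals, and these partitions refine as $k$ grows. On each such interval let $\sigma_k$ be equal to one of the values taken there by $m$. Then $\|m-\sigma_k\|_{\mc T}\le2^{-k/s}$ and $\|\sigma_k-\sigma_{k-1}\|_{\mc T}\le2^{-(k-1)/s}$. Take $m_0=\sigma_0$ and $m_k=\sigma_k-\sigma_{k-1}$.
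\end{proof}

\section{Function spaces on trees}\label{sec:tree}

We construct finite-dimensional spaces $F$ which are highly convex and on which $M$ is uniformly bounded, but whose norm carries a large weight along every branch of a tree. The use of many separated scales is in the spirit of the non-UMD lattices of Bourgain \cite{Bou83} and Qiu \cite{Qiu}. Here, however, the maximal constant must stay bounded as the number of scales grows.

\subsection{Definitions and statement}\label{subs:def}
Fix $\kappa\in(0,1)$ and an integer $A\ge2$. Let $\phi\ge0$ be a $1$-periodic trigonometric polynomial of degree less than $A$ and mean $\frac12$, and put $\Phi=\max\{1,\|\phi\|_\infty\}$. Fix an integer $n\ge2/(1-\kappa)$ and set
\[
P=n,\qquad K=(n+1)\Phi^n.
\]
Let $R\ge2n$ be an integer, let $L=R^{n+1}$, and let $B$ be a positive multiple of $2A$.

A \emph{node} is an interval $Q=[lB^{-k},(l+1)B^{-k})\subset[0,1)$ with integers $l$ and $1\le k\le L$. Its generation is $k_0(Q)=k$. For $1\le i\le n$, let $k_i=k_i(Q)$ be the least multiple of $R^i$ which is at least $k_0(Q)$. Let $\Theta_Q$ be the set of all $(a,c)=(a_i,c_i)_{i=1}^n$ with
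\[
a_i\in\ZZ\cap\Big[\frac{B^{k_i}}{2A},\frac{B^{k_i}}A\Big),\qquad c_i\in\Big\{0,\frac1{2A},\dots,\frac{2A-1}{2A}\Big\},
\]
equipped with the uniform probability. Let $\Omega$ be the set of all $\omega=(Q,a,c)$ with $(a,c)\in\Theta_Q$. The measure $\mu$ spreads mass $1/L$ uniformly over each $\{Q\}\times\Theta_Q$.

For $x\in[0,1)$ the set $\Omega_x=\{\omega:x\in Q\}$ has measure $1$. For $\omega\in\Omega_x$ and $0\le j\le n$ put
\[
\beta_i(x,\omega)=a_iB^{-k_i}\lfloor B^{k_i}x\rfloor+c_i,\qquad
\rho_j(x,\omega)=\prod_{i=1}^j\phi(\beta_i(x,\omega)),
\]
so that $\rho_0=1$. Let $U_x=\sum_{j=0}^n\rho_j(x,\cdot)$ on $\Omega_x$, and $U_x=0$ elsewhere.

\begin{prop}\label{prop:F}
There is an $R_0$, depending only on $A$, $\Phi$, and $n$, such that for all $R\ge R_0$ and all $B$ there is a Banach function space $F$ over $(\Omega,\mu)$ with the following properties.
\begin{enumerate}[(i)]
\item $\|\max_i|g_i|\|_F^P\le\sum_i\|g_i\|_F^P$ for all finite sequences $(g_i)$ in $F$.
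\item $\mathfrak m_P(F)\le26\Phi$.
\item For all $x\in[0,1)$ and $g\in F$ we have
\[
\|U_x^\kappa\|_F\le2\qquad\text{and}\qquad\|gU_x^{-\kappa}\|_{L^P(\Omega_x)}\le2\|g\|_F.
\]
\end{enumerate}
\end{prop}

For $1\le j\le n+1$, a \emph{$j$-segment} is a chain of nodes of the form
\[
\{Q:x\in Q,\ lR^j<k_0(Q)\le(l+1)R^j\},
\]
where $x\in[0,1)$ and $l\in\{0,\dots,L/R^j-1\}$. Let $\mc S_j$ be the set of $j$-segments. For $\Gamma\subset\mc S_j$ put $\ell(\Gamma)=R^j\#\Gamma/L$.

Each $(j+1)$-segment is a disjoint union of $R$ members of $\mc S_j$, its \emph{pieces}. For $\Gamma\subset\mc S_{j+1}$, let $\Gamma^\flat\subset\mc S_j$ be the set of all pieces of members of $\Gamma$. Define the overlap function $O_\Gamma(\omega)=(\#\{v\in\Gamma^\flat:Q\in v\}-1)_+$. Then
\begin{equation}\label{eq:overlap}
\ell(\Gamma^\flat)\le\ell(\Gamma),\qquad\int_\Omega O_\Gamma\dd\mu\le\ell(\Gamma)/R.
\end{equation}
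To see the second bound, add the members of $\Gamma$ one at a time. A new segment meets the union of the earlier ones in an initial part. The pieces inside this part are already present, and those disjoint from it create no overlap. At most one piece remains, and it has $R^j$ nodes.

If $Q\in\gamma\in\mc S_j$ and $i\le\min\{j,n\}$, then $\rho_i(x,\omega)$ has the same value for all $x$ in the smallest node of $\gamma$. We call this value $\rho_i(\gamma,\omega)$. For $0\le j\le n$ and $\Gamma\subset\mc S_{j+1}$ let
\[
W_\Gamma(\omega)=\max\{\rho_j(\gamma,\omega):Q\in\gamma\in\Gamma\},\qquad\max\varnothing=0.
\]
Finally let $\mc S=\mc S_2\cup\dots\cup\mc S_{n+1}$. For $\Gamma\subset\mc S$ put
\[
\Gamma_j=\Gamma\cap\mc S_{j+1},\qquad U_\Gamma=1+\sum_{j=1}^nW_{\Gamma_j}.
\]
The function $U_\Gamma$ increases with $\Gamma$, and $1\le U_\Gamma\le K$.

\subsection{Maximal estimates for random families of segments}
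A \emph{random} object is one depending on $z\in\DD$, and $M$ always acts in this variable. The first lemma says that events of small conditional probability rarely correlate with an almost orthogonal system.

\begin{lem}\label{lem:light}
Let $(\psi_v)$ be a finite family of functions on a probability space $\Theta$ such that $\|\sum y_v\psi_v\|_{L^2(\Theta)}\le\|y\|_{\ell^2}$ for all scalars $y_v$. Let $E_v\subset\DD$ and $\eps,\eta\in(0,1)$. Put $p_k(v)=\EE_k\ind_{E_v}$ and $\tau_v=\inf\{k:p_k(v)>\eta\}$. Then, with an absolute constant $C$,
\[
\PP_{\DD\times\Theta}\Big(\max_k\Big|\sum_{v:\tau_v>k}p_k(v)\psi_v\Big|>\eps\Big)\le C\eps^{-2}\eta^{1/3}\sum_v\PP(E_v).
\]
\end{lem}

\begin{proof}
Let $g_v=p_{\tau_v\wedge d}(v)$ if $p_0(v)\le\eta$, and $g_v=0$ otherwise. Since $p_k(v)\le2p_{k-1}(v)$ we have $0\le g_v\le2\eta$. By optional stopping, $\EE g_v\le\PP(E_v)$ and
\[
\sum_{\tau_v>k}p_k(v)\psi_v=\EE_k\sum_vg_v\psi_v-\sum_{\tau_v\le k}g_v\psi_v.
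\]
By Doob's $L^2$-inequality, the first term exceeds $\eps/2$ in modulus for some $k$ with probability at most $16\eps^{-2}\sum\EE g_v^2\le32\eps^{-2}\eta\sum\PP(E_v)$.

For the second term fix $z$, and let $H(z)$ be the number of $v$ with $\tau_v<\infty$. We have partial sums of $H$ terms, taken in an order which does not depend on the point of $\Theta$. The Rademacher--Menshov inequality, whose proof uses only the upper $\ell^2$-estimate, bounds the $L^2(\Theta)$-norm of their maximum by
\[
C\eta H^{1/2}\log(H+1)\lesssim\eta H^{3/4}.
\]
By Chebyshev's inequality with exponent $\frac43$, this maximum exceeds $\eps/2$ with probability $\lesssim\eps^{-4/3}\eta^{4/3}H$. Finally, $\EE H\le\eta^{-1}\sum\PP(E_v)$ by Doob's weak type inequality.
\end{proof}

In the next two lemmas, $C_n$ denotes a constant depending only on $A$, $\Phi$, and $n$.

\begin{lem}\label{lem:onestep}
Let $1\le j\le n$ and $\eta\in(0,1)$. For every random $\Gamma\subset\mc S_{j+1}$ there are random sets $\Gamma^\sharp\subset\mc S_j$ and $\mc E\subset\Omega$ such that
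\[
\EE\ell(\Gamma^\sharp)\le\eta^{-1}\EE\ell(\Gamma),\qquad\EE\mu(\mc E)\le C_n(\eta^{1/3}+R^{-1})\EE\ell(\Gamma),
\]
and
\[
MW_\Gamma\le\Phi W_{\Gamma^\sharp}+\tfrac12MW_{\Gamma^\flat}+\tfrac1n\qquad\text{outside }\mc E.
\]
\end{lem}

\begin{proof}
For $v\in\mc S_j$ let $E_v=\{z:v\in\Gamma^\flat(z)\}$, and define $p_k(v)$ and $\tau_v$ as in Lemma \ref{lem:light}. The set $\Gamma^\sharp=\{v:\tau_v<\infty\}$ satisfies the stated bound by Doob's weak type inequality and \eqref{eq:overlap}.

Fix a node $Q$. In what follows $v$ ranges over the $j$-segments containing $Q$. Let $x_v$ be the left endpoint of the smallest node of $v$. The $x_v$ are distinct points of $B^{-k_j}\ZZ\cap[0,1)$. On $\Theta_Q$ consider
\[
\psi_v=\rho_j(v,\cdot)-\tfrac12\rho_{j-1}(v,\cdot)=\rho_{j-1}(v,\cdot)\big(\phi(a_jx_v+c_j)-\tfrac12\big).
\]
If $0<|l|<A$, the $B^{k_j}/(2A)$ possible values of $la_j$ are distinct modulo $B^{k_j}$. Orthogonality in $c_j$ and Parseval's identity on $\ZZ/B^{k_j}\ZZ$ therefore give
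\begin{align*}
\EE_{a_j,c_j}\Big|\sum_vy_v\big(\phi(a_jx_v+c_j)-\tfrac12\big)\Big|^2
&=\sum_{0<|l|<A}|\hat\phi(l)|^2\,\EE_{a_j}\Big|\sum_vy_ve(la_jx_v)\Big|^2\\
&\le2A\Phi^2\sum_v|y_v|^2.
\end{align*}
Since $\rho_{j-1}(v,\cdot)\le\Phi^{j-1}$ does not depend on $(a_j,c_j)$, it follows that
\begin{equation}\label{eq:Bessel}
\Big\|\sum_vy_v\psi_v\Big\|_{L^2(\Theta_Q)}^2\le2AK^2\sum_v|y_v|^2.
\end{equation}

Put $\Psi=\max_k|\sum_{\tau_v>k}p_k(v)\psi_v|$. From $W_\Gamma\le\sum_v\ind_{E_v}\rho_j(v,\cdot)$ we obtain
\[
\EE_kW_\Gamma\le\sum_{\tau_v\le k}p_k(v)\rho_j(v,\cdot)+\frac12\sum_vp_k(v)\rho_{j-1}(v,\cdot)+\Psi.
\]
In the first sum $\rho_j(v,\cdot)\le\Phi\rho_{j-1}(v,\cdot)\le\Phi W_{\Gamma^\sharp}$. Moreover,
\[
\sum_v\ind_{E_v}\le1+O_\Gamma,\qquad\sum_v\ind_{E_v}\rho_{j-1}(v,\cdot)\le W_{\Gamma^\flat}+KO_\Gamma.
\]
Consequently
\[
MW_\Gamma\le\Phi W_{\Gamma^\sharp}+\tfrac12MW_{\Gamma^\flat}+2\Phi K\,MO_\Gamma+\Psi.
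\]
Let $\mc E$ be the set on which one of the last two terms exceeds $1/(2n)$. The term $MO_\Gamma$ contributes at most $C_nR^{-1}\EE\ell(\Gamma)$ to $\EE\mu(\mc E)$, by the weak type inequality and \eqref{eq:overlap}. By \eqref{eq:Bessel} and Lemma \ref{lem:light}, the term $\Psi$ contributes at most
\[
C_n\eta^{1/3}\frac1L\sum_Q\sum_{v\ni Q}\PP(E_v)=C_n\eta^{1/3}\EE\ell(\Gamma^\flat)\le C_n\eta^{1/3}\EE\ell(\Gamma).\qedhere
\]
\end{proof}

The family $\Gamma^\sharp$ may be much larger than $\Gamma$, but it consists of shorter segments. We compensate for its size by giving shorter segments a much smaller weight.

\begin{lem}\label{lem:core}
Let $\eps\in(0,1)$. There are numbers $0<\lambda_1\le\dots\le\lambda_n=1$ and $R_1$, depending only on $\eps$, $A$, $\Phi$, and $n$, with the following property. Let $R\ge R_1$ and put $\nu(\Gamma)=\sum_{j=1}^n\lambda_j\ell(\Gamma_j)$. Then for every random $\Gamma\subset\mc S$ there are random sets $\Gamma^*\subset\mc S$ and $\mc E\subset\Omega$ such that
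\[
\EE\big(\nu(\Gamma^*)+\mu(\mc E)\big)\le\eps\,\EE\nu(\Gamma)\qquad\text{and}\qquad MU_\Gamma\le6\Phi U_{\Gamma^*}\text{ outside }\mc E.
\]
\end{lem}

\begin{proof}
Start from $\lambda_n=1$. For $j=n,\dots,1$ choose $\eta_j\in(0,1)$ with $nC_n\eta_j^{1/3}\le\eps\lambda_j/3$, and then put $\lambda_{j-1}=\eps\eta_j\lambda_j/(3n)$. Finally choose $R_1$ with $nC_n/R_1\le\eps\lambda_1/3$.

For each $j$, let $\Gamma_{j,j}=\Gamma_j$ and $\Gamma_{j,i-1}=\Gamma_{j,i}^\flat$ for $i=j,\dots,1$. Apply Lemma \ref{lem:onestep} with $\eta=\eta_j$ to each $\Gamma_{j,i}$ with $1\le i\le j$. Let $\mc E$ be the union of all the exceptional sets. Since $W_{\Gamma_{j,0}}\le1$, iteration gives
\[
MW_{\Gamma_j}\le\Phi\sum_{i=1}^j2^{i-j}W_{\Gamma_{j,i}^\sharp}+2^{-j}+\frac2n\qquad\text{outside }\mc E.
\]
Let $\Gamma^*$ be the union of the sets $\Gamma_{j,i}^\sharp\subset\mc S_i$ with $2\le i\le j\le n$. Then $W_{\Gamma_{j,i}^\sharp}\le W_{\Gamma^*_{i-1}}$ for $i\ge2$, while $W_{\Gamma_{j,1}^\sharp}\le1$. Summing over $j$ gives $MU_\Gamma\le2\Phi U_{\Gamma^*}+4\le6\Phi U_{\Gamma^*}$ outside $\mc E$. As $\ell(\Gamma_{j,i})\le\ell(\Gamma_j)$, we also have
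\[
\EE\big(\nu(\Gamma^*)+\mu(\mc E)\big)\le\sum_{j=1}^nn\Big(\frac{\lambda_{j-1}}{\eta_j}+C_n\eta_j^{1/3}+\frac{C_n}R\Big)\EE\ell(\Gamma_j)\le\eps\,\EE\nu(\Gamma).\qedhere
\]
\end{proof}

\subsection{Construction of the norm}

\begin{proof}[Proof of Proposition \ref{prop:F}]
Apply Lemma \ref{lem:core} with $\eps=\frac12K^{-2P}$, and let $R_0=\max\{R_1,K^P/\lambda_1,2n\}$. For $h\colon\Omega\to[0,\infty)$ and $t\colon\mc S\to[0,\infty)$ define
\[
G(h,t)(\omega)=\sup_{0\le u\le h(\omega)}u\,U_{\{t\ge u\}}(\omega)^\kappa,\qquad
\|(h,t)\|^P=\int_\Omega h^P\dd\mu+\int_{\mc S}t^P\dd\nu.
\]
The map $G$ is increasing in both arguments and positively homogeneous, and $h\le G(h,t)\le Kh$. Thus
\[
\mc G=\{g:|g|\le G(h,t)\text{ for some }(h,t)\text{ with }\|(h,t)\|\le1\}
\]
is a bounded solid neighbourhood of $0$ in $\CC^\Omega$. Let $F$ be the Banach function space whose unit ball is the closed convex hull of $\mc G$.

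\medskip
\textbf{Part (i):} By convexity and continuity it suffices to consider functions with $|g_i|\le G(h_i,t_i)$, and to prove the estimate with $\|(h_i,t_i)\|$ in place of $\|g_i\|_F$. This follows from $\max_i|g_i|\le G(\max_ih_i,\max_it_i)$.

\medskip
\textbf{Part (ii):} We make the same reduction at each point of $\DD$. It then suffices to find, for each random pair $(h,t)$, a random pair $(h^*,t^*)$ such that
\begin{equation}\label{eq:goal}
MG(h,t)\le13\Phi\,G(h^*,t^*),\qquad\EE\|(h^*,t^*)\|^P\le2^P\EE\|(h,t)\|^P.
\end{equation}
For $l\in\ZZ$ let $\Gamma(l)=\{t\ge2^l/K\}$, and let $\Gamma^*(l)$ and $\mc E(l)$ be given by Lemma \ref{lem:core}. With $\sup\varnothing=0$, put
\begin{gather*}
H=\big(M(h^{1/(1-\kappa)})\big)^{1-\kappa},\qquad h'(\omega)=\sup\{K2^l:\omega\in\mc E(l)\},\\
h^*=\max\{H,h'\},\qquad t^*(\gamma)=\sup\{2^l:\gamma\in\Gamma^*(l)\}.
\end{gather*}
Since $P(1-\kappa)\ge2$, Doob's inequality gives $\EE\int H^P\dd\mu\le2^P\EE\int h^P\dd\mu$. Furthermore,
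\[
\EE\|(h',t^*)\|^P\le\eps\sum_l(K2^l)^P\EE\nu(\Gamma(l))\le2\eps K^{2P}\,\EE\int t^P\dd\nu=\EE\int t^P\dd\nu.
\]
This proves the second estimate in \eqref{eq:goal}.

For the first, distinguish between $u<2^l/K$ and $u\ge2^l/K$ in the definition of $G$. This shows that $G(h,t)\le2^l+hU_{\Gamma(l)}^\kappa$ for every $l$. By H\"older's inequality,
\[
MG(h,t)\le2^l+H\,(MU_{\Gamma(l)})^\kappa,\qquad l\in\ZZ.
\]
Fix a point $(z,\omega)$. If $H=0$ there, then $MG(h,t)=0$. Otherwise choose $l$ with $2^l<H\le2^{l+1}$. If $\omega\in\mc E(l)$, then $MG(h,t)\le3K2^l\le3h^*$. If $\omega\notin\mc E(l)$, then
\[
MG(h,t)\le13\Phi\,2^lU_{\Gamma^*(l)}^\kappa\le13\Phi\,G(h^*,t^*),
\]
because $2^l\le h^*$ and $\Gamma^*(l)\subset\{t^*\ge2^l\}$. Hence \eqref{eq:goal} holds.

\medskip
\textbf{Part (iii):} Let $h=\ind_{\Omega_x}$, and let $t$ be the indicator of the set of segments all of whose nodes contain $x$. Then $G(h,t)=U_x^\kappa$ and $\|(h,t)\|^P=1+\sum_j\lambda_j\le n+1\le2^P$. This is the first estimate.

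For the second we may assume that $g=G(h,t)$ with $\|(h,t)\|\le1$. Say that $\gamma\in\mc S$ \emph{deviates at} $Q$ if $x\in Q\in\gamma$ and the piece of $\gamma$ containing $Q$ has a node which does not contain $x$. The nodes of $\gamma$ containing $x$ form an initial part of $\gamma$, so all nodes at which $\gamma$ deviates lie in a single piece. Let $\tilde t(\omega)$ be the maximum of $t(\gamma)$ over all $\gamma$ deviating at $Q$. Then
\[
\int_{\Omega_x}\tilde t^P\dd\mu\le\frac1R\sum_\gamma\ell(\{\gamma\})t(\gamma)^P\le\frac1{\lambda_1R}\le K^{-P}.
\]
Let $\omega\in\Omega_x$. If $\gamma\in\mc S_{j+1}$ contains $Q$ and does not deviate there, then $\rho_j(\gamma,\omega)=\rho_j(x,\omega)$. Hence $U_{\{t\ge u\}}(\omega)\le U_x(\omega)$ whenever $u>\tilde t(\omega)$. As $U_x\ge1$ on $\Omega_x$, we conclude that $g\le(h+K\tilde t)U_x^\kappa$ on this set, which finishes the proof.
\end{proof}

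\section{Fourier multipliers}\label{sec:mult}

\subsection{Multipliers in UMD Banach function spaces}
We prove a version of Theorem \ref{thm:main} in which one of the two spaces need not be a function space. For $q\in(1,2]$ write $X\in\mc U_q$ if $X$ is a Banach function space and $X^q$ is UMD. Write $X\in\mc U_1$ if $X$ is any UMD Banach space. In this subsection implicit constants depend only on the spaces, the exponents, and the weight.

\begin{lem}\label{lem:square}
Let $q\in[1,2]$, $p\in(q,\infty)$, $w\in A_{p/q}$, and $X\in\mc U_q$. Let $\mc I$ be a finite family of disjoint intervals, each contained in some $J\in\Delta$, with at most $N$ in any one $J$. Then
\[
\EE\Big\|\sum_{I\in\mc I}\eps_IS_If\Big\|_{L^p(w;X)}\lesssim N^{\frac1q-\frac12}\|f\|_{L^p(w;X)}.
\]
\end{lem}

\begin{proof}
Suppose that $q>1$. By the Khintchine--Maurey inequality \cite[Theorem 1.d.6]{LT}, the left-hand side is comparable to $\|(\sum_I|S_If|^2)^{1/2}\|_{L^p(w;X)}$. For each $J\in\Delta$, H\"older's inequality gives
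\[
\Big(\sum_{I\subset J}|S_If|^2\Big)^{1/2}\le N^{\frac1q-\frac12}\Big(\sum_{I\subset J}|S_If|^{q'}\Big)^{1/q'},
\]
and Theorem \ref{thm:LPR} applies.

Now let $q=1$. The space $L^p(w;X)$ has finite cotype, so Rademacher sums in it are comparable to Gaussian sums. Let $(\gamma_I)$ be independent standard Gaussian variables. By the $\mc R$-boundedness of the $S_I$, the left-hand side is at most a constant times $\EE\|\sum_J(\sum_{I\subset J}\gamma_I)S_Jf\|$. The inner sums are independent Gaussian variables of variance at most $N$. The contraction principle and \eqref{eq:LP} complete the proof.
\end{proof}

\begin{thm}\label{thm:general}
Let $1\le q\le2\le r\le\infty$, $p\in(q,r)$, and $w\in A_{p/q}\cap\alpha_{p,r}$. Suppose that $X\in\mc U_q$ and $Y^*\in\mc U_{r'}$, and let $\mc T\subset\mc L_b(X,Y)$ be absolutely convex and $\mc R$-bounded. If $s\in[1,\infty)$ and $\frac1s>\frac1q-\frac1r$, then
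\[
\|T_m\|_{\mc L(L^p(w;X),L^p(w;Y))}\lesssim[\mc T]_{\mc R}\|m\|_{V^s(\Delta;\mc T)}.
\]
\end{thm}

\begin{proof}
Let $w'=w^{1-p'}$, and let $f$ and $g$ be Schwartz functions with values in $X$ and $Y^*$ respectively. Then
\begin{equation}\label{eq:pairing}
\langle T_mf,g\rangle=\int_\RR\langle m(\xi)\hat f(\xi),\hat g(-\xi)\rangle\dd\xi.
\end{equation}
First let $m=\sum_{I\in\mc I}c_I\ind_I$, with $c_I\in\mc T$ and $\mc I$ as in Lemma \ref{lem:square}. We have
\[
\langle T_mf,g\rangle=\sum_I\langle c_IS_If,S_{-I}g\rangle=\EE\Big\langle\sum_I\eps_Ic_IS_If,\sum_I\eps_IS_{-I}g\Big\rangle.
\]
Apply H\"older's inequality, and remove the $c_I$ by using $\mc R$-boundedness at each point of $\RR$. Then use Lemma \ref{lem:square} for $(X,q,p,w)$ and for $(Y^*,r',p',w')$. Since $(\frac1q-\frac12)+(\frac1{r'}-\frac12)=\frac1q-\frac1r$, this gives
\[
|\langle T_mf,g\rangle|\lesssim[\mc T]_{\mc R}N^{\frac1q-\frac1r}\|f\|_{L^p(w;X)}\|g\|_{L^{p'}(w';Y^*)}.
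\]
By dominated convergence in \eqref{eq:pairing}, the same holds for every $N$-step function with values in $\mc T$.

If $\|m\|_{V^s(\Delta;\mc T)}\le1$, we apply this estimate to the functions $m_k$ of Lemma \ref{lem:step}, which take values in $3\cdot2^{-k/s}\mc T$. The result follows because $\sum_{k\ge0}2^{k(\frac1q-\frac1r-\frac1s)}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the openness properties from Section \ref{subs:UMD}. If $q<2$, we may increase $q$ slightly while keeping $q<\min\{2,p\}$, $X\in\mc U_q$, and $w\in A_{p/q}$. If $q=2$, then $r>p>2$, and we may decrease $r$ slightly in the same way. In both cases \eqref{eq:range} becomes strict, and Theorem \ref{thm:general} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The space $Y^*$ is UMD and $w^{1-p'}\in A_{p'}$. So there is a finite $r>\max\{2,p\}$ such that $(Y^*)^{r'}$ is UMD and $w\in\alpha_{p,r}$. Choose $q_0\in(1,q)$ such that $\frac1s:=\frac1{q_0}-\frac1r<\frac1q$, and apply Theorem \ref{thm:main} with $q_0$ in place of $q$.
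\end{proof}

\subsection{Necessary conditions}

\begin{prop}\label{prop:nec}
Let $X$ and $Y$ be infinite-dimensional $\UMD$ Banach spaces. Let $a$ be the supremum of the types of $X$, and let $b$ be the infimum of the cotypes of $Y$. Let $p\in(1,\infty)$ and $s\in[1,\infty)$, and suppose that
\[
\frac1s\le\alpha:=\max\Big\{\frac1p,\frac1a\Big\}-\min\Big\{\frac1p,\frac1b\Big\}.
\]
Then there are an absolutely convex $\mc R$-bounded set $\mc T\subset\mc L_b(X,Y)$ and a symbol $m\in V^s(\Delta;\mc T)$ such that $T_m$ is not bounded from $L^p(\RR;X)$ to $L^p(\RR;Y)$.
\end{prop}

\begin{proof}
We have $1<a\le2\le b<\infty$ and $0<\alpha<1$. We first find symbols $m_n$ on $[1,2)$, extended by zero, whose values are operators from a finite-dimensional $\ell^a$-space to a finite-dimensional $\ell^b$-space. They will be uniformly bounded and uniformly $\alpha$-H\"older on $[1,2)$, while their $L^p$-multiplier norms tend to infinity.

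For $u\in[1,\infty)$ and $h\in(0,1]$ we have $\sum_{j\ge1}j^{-\alpha u-1}\min\{1,jh\}^u\lesssim h^{\alpha u}$. Hence the map
\begin{equation}\label{eq:holder}
\xi\mapsto\big(j^{-\alpha-1/u}e(-j\xi)\big)_{j\ge1}\in\ell^u
\end{equation}
is bounded and $\alpha$-H\"older. Fix a nonzero Schwartz function $\varphi$ with Fourier support in $(1,2)$, and denote the unit vectors by $\mathbf e_k$.

\textbf{Case 1:} $a\le p\le b$. Let $\tau$ be the cyclic shift on $\CC^{3n}$, and put
\[
m_n(\xi)=\sum_{j=1}^nj^{-1}e(-j\xi)\tau^j\colon\ell^a_{3n}\to\ell^b_{3n}.
\]
The uniform bounds follow from Young's inequality and \eqref{eq:holder} with $1/u=1-\alpha$. The function $f=\sum_{k=1}^{2n}\varphi(\cdot-k)\mathbf e_k$ has norm $\lesssim n^{1/p}$ in $L^p(\RR;\ell^a_{3n})$. For $n<l\le2n$, the $l$-th coordinate of $T_{m_n}f$ is $\varphi(\cdot-l)\sum_{j\le n}j^{-1}$. Thus $\|T_{m_n}\|\gtrsim\log n$.

\textbf{Case 2:} $p<a$. Put $m_n(\xi)=\sum_{j=1}^nj^{-1/p}e(-j\xi)\mathbf e_j\colon\CC\to\ell_n^b$, and use \eqref{eq:holder} with $u=b$. Then $T_{m_n}\varphi=\sum_jj^{-1/p}\varphi(\cdot-j)\mathbf e_j$ has norm $\gtrsim(\log n)^{1/p}$.

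\textbf{Case 3:} $p>b$. Take the adjoints of the symbols of Case 2, with $(p',a')$ in place of $(p,b)$.

\medskip
Since $X$ is $K$-convex, the infimum of the cotypes of $X^*$ is $a'$. By the Maurey--Pisier theorem \cite{MP}, $X^*$ contains the spaces $\ell_N^{a'}$ uniformly and $Y$ contains the spaces $\ell^b_N$ uniformly. In particular the $\ell_N^a$ are uniformly quotients of $X$. Also, the unit balls of $\mc L_b(\ell^a_N,\ell^b_{N'})$ are uniformly $\mc R$-bounded, because $\ell^a$ has cotype $2$ and $\ell^b$ has type $2$.

Compose the $m_n$ with the quotient maps and embeddings, and pass to a subsequence. As $1/s\le\alpha$, we obtain absolutely convex sets $\mc T_k\subset\mc L_b(X,Y)$ and symbols $\tilde m_k$ supported in $[1,2)$ with
\[
[\mc T_k]_{\mc R}\lesssim1,\qquad\|\tilde m_k\|_{V^s(\Delta;\mc T_k)}\lesssim1,\qquad\|T_{\tilde m_k}\|\ge4^k.
\]
The absolutely convex hull $\mc T$ of $\bigcup_{k\ge1}2^{-k}\mc T_k$ is $\mc R$-bounded, and the symbol $m=\sum_k2^{-k}\tilde m_k(2^{-k}\cdot)$ belongs to $V^s(\Delta;\mc T)$. By dilation invariance $\|T_mS_{[2^k,2^{k+1})}\|\ge2^k$, so $T_m$ is unbounded.
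\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lebesgue}]
The best type of $L^a$ is $\min\{a,2\}$ and the best cotype of $L^b$ is $\max\{b,2\}$, so (i) implies (ii) by Proposition \ref{prop:nec}. For the converse, apply Theorem \ref{thm:main} with $q$ slightly below $\min\{p,a,2\}$ and $r$ slightly above $\max\{p,b,2\}$.
\end{proof}

\subsection{Non-examples}\label{subs:counter}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Put $\sigma_-=\frac2q-1$ and $\sigma_+=\frac2{r'}-1$. Both lie in $(0,1)$, and their average is $\alpha:=\frac1q-\frac1r$. Fix $\kappa\in(0,1)$ with $\kappa^2\alpha>1/s$. Below, $C_\kappa$ denotes constants depending only on $\kappa$. The integer $A\ge2$ will be chosen at the end, independently of $n$. Set
\[
D(y)=A^{-1/2}\sum_{l=0}^{A-1}e(ly),\qquad\delta(y)=\operatorname{dist}(y,\ZZ)+\frac1A.
\]
Let $\phi_0$ be the multiple of $\operatorname{dist}(\cdot,\ZZ)^{-\kappa}$ with mean $\frac12$, and let $\phi=|D|^2*\phi_0$ be its Fej\'er mean. Then $\phi$ is a positive trigonometric polynomial of degree less than $A$ and mean $\frac12$, and
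\begin{equation}\label{eq:Fejer}
|D|^2\lesssim A^{-1}\delta^{-2},\qquad C_\kappa^{-1}\delta^{-\kappa}\le\phi\le C_\kappa\delta^{-\kappa}.
\end{equation}
The lower bound holds because $|D(y)|^2\gtrsim A$ for $|y|\le1/(2A)$. For the upper bound, $\phi(y)$ is controlled by the Hardy--Littlewood maximal function of the $A_1$ weight $\phi_0$ at any point within $1/A$ of $y$.

\medskip
\textbf{Step 1: the space.}
For each integer $n\ge2/(1-\kappa)$, put $\Lambda=16A^{3n}$ and $B=8A\Lambda$. Apply Proposition \ref{prop:F}, with a common value of $R$, to $\phi_-=\phi$ and to $\phi_+=\phi(\cdot+\frac12)$. This gives spaces $F_\pm$ and weights $U_x^\pm$ over the same $(\Omega,\mu)$, all depending on $n$. Define $Z_\pm=F_\pm^{\sigma_\pm}$ and
\[
X_n=Z_-^{1/2}\cdot(Z_+^*)^{1/2},\qquad\text{so that}\qquad X_n^*=Z_+^{1/2}\cdot(Z_-^*)^{1/2}.
\]
Let $X$ be the $\ell^2$-sum of the $X_n$.

By Jensen's inequality, $\mathfrak m_{P/\sigma_\pm}(Z_\pm)\le\mathfrak m_P(F_\pm)^{\sigma_\pm}\le26\Phi$. Since
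\[
X_n^q=F_-^{1-q/2}\cdot(Z_+^*)^{q/2},\qquad(X_n^*)^{r'}=F_+^{1-r'/2}\cdot(Z_-^*)^{r'/2},
\]
Lemma \ref{lem:product} shows that these spaces are UMD uniformly in $n$. Their $\ell^{2/q}$- and $\ell^{2/r'}$-sums are $X^q$ and $(X^*)^{r'}$ respectively. This proves (i).

Next, the spaces $Z_\pm$ inherit property (i) of Proposition \ref{prop:F}. Define $p_n$ by $\frac1{p_n}=\frac12+\frac1{2P}$. Given $x_i\in X_n$, write $|x_i|\le g_i^{1/2}y_i^{1/2}$ with $\|g_i\|_{Z_-}\le\|x_i\|^{p_n/P}$ and $\|y_i\|_{Z_+^*}\le\|x_i\|^{p_n}$. From $\max|x_i|\le(\max g_i)^{1/2}(\sum y_i)^{1/2}$ we get
\[
\big\|\max_i|x_i|\big\|_{X_n}\le\Big(\sum_i\|x_i\|_{X_n}^{p_n}\Big)^{1/p_n},
\]
and the same holds for $X_n^*$. Now $p_n\to2$ and each $X_n$ is finite-dimensional. By Minkowski's inequality, $X$ and $X^*$ therefore satisfy an upper $a$-estimate for every $a<2$. They are then $a$-convex for every $a<2$ by \cite[Theorem 1.f.7]{LT}. Assertion (ii) follows from duality and the relation of convexity and concavity to type and cotype \cite[Sections 1.d and 1.f]{LT}.

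\medskip
\textbf{Step 2: the symbol.}
Call a node $Q$, or a point $\omega=(Q,a,c)$, \emph{good} if $k_0<k_1<\dots<k_n$. This means that none of the $n$ lowest digits of $k_0-1$ in base $R$ equals $R-1$. So the proportion of good generations is $(1-1/R)^n\ge\frac12$.

For good $\omega$ and $l\in\{0,\dots,A-1\}^n$ write $l\cdot a=\sum_il_ia_i$. If $l\ne l'$ and $i$ is the largest index at which they differ, then
\[
|l\cdot a-l'\cdot a|\ge\frac{B^{k_i}}{2A}-2B^{k_i-1}\ge\frac{B^{k_i}}{4A}\ge\frac{2\Lambda}{|Q|}.
\]
Hence, for any $\zeta_\omega\in\RR$, the $A^n$ intervals
\[
I_{\omega,l}=\zeta_\omega+l\cdot a+\big[-\Lambda/|Q|,\Lambda/|Q|\big)
\]
are disjoint. Choose $\zeta_\omega$ so that they all lie in one member of $\Delta$, using different members for different pairs $(n,\omega)$. Define
\[
m=\sum_nA^{-n/s}\sum_{\omega\text{ good}}\sum_l(-1)^{l_1+\dots+l_n}\ind_{I_{\omega,l}}.
\]
Then $|m|\le1$. On the member of $\Delta$ assigned to $(n,\omega)$, the function $m$ has at most $2A^n$ jumps, each of size at most $2A^{-n/s}$. Thus $m\in V^s(\Delta;\CC)$.

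\medskip
\textbf{Step 3: the test functions.}
Fix $n$. For good $\omega$ put
\begin{align*}
f_-(x,\omega)&=\ind_Q(x)e(\zeta_\omega x)\prod_{i=1}^nD(a_ix+c_i),\\
f_+(x,\omega)&=\ind_Q(x)e(\zeta_\omega x)\prod_{i=1}^nD(a_ix+c_i+\tfrac12),
\end{align*}
and put $f_\pm(\cdot,\omega)=0$ for all other $\omega$. Averaging over $c$ shows that
\begin{equation}\label{eq:L2}
\tfrac12\le\|f_+(x)\|_{L^2(\Omega)}^2\le1,\qquad x\in[0,1).
\end{equation}
Let $h_l(x)=\ind_Q(x)e((\zeta_\omega+l\cdot a)x)$. Then $f_-(\cdot,\omega)=A^{-n/2}\sum_le(l\cdot c)h_l$, and $f_+(\cdot,\omega)$ is the same sum with the signs $(-1)^{l_1+\dots+l_n}$ inserted. By Plancherel's theorem,
\[
\big\|T_mh_l-(-1)^{l_1+\dots+l_n}A^{-n/s}h_l\big\|_{L^2(\RR)}^2\le4\int_{|\xi|\ge\Lambda/|Q|}\frac{\dd\xi}{\pi^2\xi^2}\le\frac{|Q|}\Lambda.
\]
Summing over $l$ and using $\int_\Omega|Q|\dd\mu=1$, we find
\[
\|T_mf_--A^{-n/s}f_+\|_{L^2(\RR\times\Omega)}\le(A^n/\Lambda)^{1/2}=\tfrac14A^{-n}.
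\]
Together with \eqref{eq:L2} this yields
\begin{equation}\label{eq:lower}
\Big|\int_\RR\int_\Omega(T_mf_-)\overline{f_+}\dd\mu\dd x\Big|\ge\tfrac14A^{-n/s}.
\end{equation}

\medskip
\textbf{Step 4: the norms of the test functions.}
Fix $x\in[0,1)$ and let $u_\pm=(U_x^\pm)^{\kappa\sigma_\pm}$. Since $\mu(\Omega_x)=1$, Proposition \ref{prop:F}(iii) gives $\|u_\pm\|_{Z_\pm}\le2$ and
\[
\|g/u_\pm\|_{L^P(\Omega_x)}\le\|g/u_\pm\|_{L^{P/\sigma_\pm}(\Omega_x)}\le2\|g\|_{Z_\pm}.
\]
By duality, $\|y\|_{Z_\pm^*}\le2\|yu_\pm\|_{L^{P'}(\Omega_x)}$ for $y$ supported in $\Omega_x$. The factorisation $|f_-|=u_-^{1/2}(|f_-|^2/u_-)^{1/2}$ on $\Omega_x$ therefore shows that
\[
\|f_-(x)\|_{X_n}^2\le4\big\||f_-(x)|^2u_+/u_-\big\|_{L^{P'}(\Omega_x)}.
\]

Write $\beta_i=\beta_i(x,\omega)$. On $\Omega_x$ we have
\[
u_-\ge\prod_{i=1}^n\phi(\beta_i)^{\kappa\sigma_-},\qquad u_+\le U_x^+\le\prod_{i=1}^n\big(1+\phi(\beta_i+\tfrac12)\big).
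\]
Also $|a_ix+c_i-\beta_i|\le1/A$, so that $\delta(a_ix+c_i)\ge\frac12\delta(\beta_i)$. By \eqref{eq:Fejer},
\[
|f_-(x)|^2\frac{u_+}{u_-}\le\prod_{i=1}^n\chi(\beta_i),\qquad\chi(y):=C_\kappa A^{-1}\delta(y)^{-2+\kappa^2\sigma_-}\delta(y+\tfrac12)^{-\kappa}.
\]
We have $\chi\le C_\kappa A$. Since $2-\kappa^2\sigma_-\ge2-\kappa^2>1>\kappa$, the mean of $\chi$ over any translate of $\frac1{2A}\ZZ/\ZZ$ is at most $C_\kappa A^{-\kappa^2\sigma_-}$.

For fixed $Q$ and $a$, the $\beta_i$ are independent and uniformly distributed on such translates. So $\prod_i\chi(\beta_i)$ has norm at most $(C_\kappa A^{-\kappa^2\sigma_-})^n$ in $L^1(\Omega_x)$, and at most $(C_\kappa A)^n$ in $L^\infty(\Omega_x)$. Recalling that $P=n$, H\"older's inequality gives
\[
\|f_-(x)\|_{X_n}^2\le C_\kappa^nA^{2-n\kappa^2\sigma_-}.
\]
Exchanging the signs $+$ and $-$, and $\beta_i$ and $\beta_i+\frac12$, we likewise get $\|f_+(x)\|_{X_n^*}^2\le C_\kappa^nA^{2-n\kappa^2\sigma_+}$. Hence
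\begin{equation}\label{eq:upper}
\sup_x\|f_-(x)\|_{X_n}\cdot\sup_x\|f_+(x)\|_{X_n^*}\le C_\kappa^nA^{2-n\kappa^2\alpha}.
\end{equation}

Both test functions are supported in $[0,1)$. So for every $p$, \eqref{eq:lower} and \eqref{eq:upper} imply
\[
\|T_m\|_{\mc L(L^p(\RR;X_n))}\ge\frac1{4A^2}\Big(\frac{A^{\kappa^2\alpha-1/s}}{C_\kappa}\Big)^n.
\]
Choose $A$ so large that $A^{\kappa^2\alpha-1/s}\ge2C_\kappa$. The right-hand side then tends to infinity with $n$, which proves (iii).
\end{proof}

\begin{rmk}\label{rmk:2convex}
Let $X$ be the space just constructed, and let $\theta\in(0,1)$. Then $X^\theta$ is UMD and $2$-convex, and so has type $2$. Since $|f_-|\le A^{n/2}$, we have
\[
\|f_-(x)\|_{X_n^\theta}\le A^{n(1-\theta)/2}\|f_-(x)\|_{X_n}^\theta.
\]
The dual of $X_n^\theta$ is $(X_n^*)^\theta\cdot(L^1)^{1-\theta}$, and by \eqref{eq:L2} the norm of $f_+(x)$ there is at most $\|f_+(x)\|_{X_n^*}^\theta$. If $\theta$ is close enough to $1$, then \eqref{eq:lower} and \eqref{eq:upper} still give exponential growth in $n$. Thus $T_m$ is unbounded on $L^p(\RR;X^\theta)$ for every $p\in(1,\infty)$.
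\end{rmk}

\end{document}
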